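# Duistermaat–Heckman localization for twisted quasi-Hamiltonian spaces, by testing on conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zerouali's localization formula for the Fourier coefficients of the Duistermaat–Heckman measure of a twisted quasi-Hamiltonian space. By the Poincaré lemma and linear algebra, the fixed-point side is the integral, against that measure, of a class function that does not depend on the space. It therefore suffices to check the formula on conjugacy classes, where it is Weyl's character formula. The proof treats all automorphisms at once. It also supplies a factor $\pm i$ that the original statement omits for the diagram involutions of $D_r$ with $r$ even.

## 1. Introduction

**Known proofs.** In the untwisted case the formula is due to Alekseev, Meinrenken and Woodward [AMW1], who used the non-commutative Weil algebra and the classical Yang–Baxter equation. Meinrenken [M] localized Duistermaat–Heckman distributions that are defined by first abelianizing the space. Alekseev, Bursztyn and Meinrenken [ABM] found a more direct proof through Dirac geometry. Zerouali [Z, Theorem 2.9] adapted it to twisted conjugation. To my knowledge this is the simplest existing route, and the only one carried out in the twisted case.

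That route applies Berline–Vergne localization to one particular form on $G$: a highest-weight matrix coefficient times the Gauss–Dirac spinor. After constructing this spinor from a Dirac structure on $G_{\mathbb C}$, one must establish three facts [Z, §3.2]:

1. a differential equation, by the argument of [ABM, Proposition 4.18];
2. its values on the maximal torus, by separate Clifford computations for automorphisms of order 2 and 3;
3. its relation to the Liouville form, through the classical $r$-matrix.

**What is new.** No particular form is needed. *Any* form satisfying the differential equation, with the required pullback to the torus, will do, and one exists by the Poincaré lemma. A substitute for the third fact then comes from testing on conjugacy classes. This removes Dirac structures, $G_{\mathbb C}$, the Gauss–Dirac spinor, the $r$-matrix and the case distinction. The spinor that defines the Liouville form is never differentiated.

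Beyond textbook material, the only result we quote is the Berline–Vergne formula, which [Z] also uses. Unlike [Z], we use Weyl's formula for twining characters. It is classical, and we include its short proof in §6. No result of [Z] or [ABM] is assumed.

## 2. Statement

Let $G$ be a compact, connected, simply connected Lie group, with maximal torus $T$ and a choice of positive roots with half-sum $\rho$. Let $\kappa$ be an automorphism preserving $T$, the positive roots, and an invariant inner product on $\mathfrak g$. (In [Z], $G$ is simple and $\kappa$ is a diagram automorphism.) Put
$$\mathfrak m=\mathfrak t^\perp,\qquad \mathfrak m_{\mathbb C}=\mathfrak n_+\oplus\mathfrak n_-,\qquad \dim\mathfrak m=2n.$$
We identify $\mathfrak g^*$ with $\mathfrak g$, and $TG$ with $G\times\mathfrak g$ by $\theta=dg\,g^{-1}$. Characters of $T$ are written $(\exp x)^\lambda=e^{2\pi i\langle\lambda,x\rangle}$.

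**Spaces.** Let $G$ act on itself by $h\cdot g=hg\kappa(h)^{-1}$. On $G$, the words "invariant" and "conjugacy class" refer to this action. Put $A_g=\mathrm{Ad}_g\circ\kappa\in O(\mathfrak g)$, so that $A_{h\cdot g}=\mathrm{Ad}_hA_g\mathrm{Ad}_h^{-1}$.

For $\zeta\in\mathfrak g$, let $\zeta_M$ be the vector field with flow $\exp(-s\zeta)$ on a $G$-manifold $M$, and let $\iota_\zeta$ be contraction with it. Thus $\zeta_G=(A-1)\zeta$. Put
$$\eta=\tfrac1{12}\langle\theta,[\theta,\theta]\rangle,\qquad \mu_\zeta=\tfrac12\langle(A+1)\zeta,\theta\rangle .$$
The Maurer–Cartan equations and the orthogonality of $A$ give the standard identities
$$d\eta=0,\qquad \iota_\zeta\eta=-d\mu_\zeta,\qquad \iota_\zeta\mu_\zeta=0.\tag{1}$$

A *space* will mean a compact twisted quasi-Hamiltonian manifold. This is a compact $G$-manifold $M$ with an invariant 2-form $\omega$ and an equivariant map $\Phi:M\to G$ such that
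$$d\omega=\Phi^*\eta,\qquad \iota_\zeta\omega=\Phi^*\mu_\zeta,\qquad \ker\omega\cap\ker d\Phi=0.\tag{2}$$

As in [AMM], every conjugacy class $C$ is a space, with $\Phi$ the inclusion and $\omega(\zeta_C,\zeta'_C)=\mu_\zeta(\zeta'_C)$. Indeed, by (1) this expression is skew, so it defines an invariant 2-form. Moreover $\iota_\zeta d\omega=-d\mu_\zeta=\iota_\zeta\eta$ on $C$, and the $\zeta_C$ span $TC$.

**The Liouville form.** Let $\mathrm{Cl}(\mathfrak g)$ be the Clifford algebra with $xy+yx=\langle x,y\rangle$, and let $\mathrm{sc}(a)$ denote the scalar part of $a$. Define a linear isomorphism $S:\mathrm{Cl}(\mathfrak g)\to\wedge\mathfrak g$ by
$$S(x_1\cdots x_p)=2^{-p}\,x_1\wedge\dots\wedge x_p\qquad\text{for pairwise orthogonal }x_j .$$
Since $G$ is simply connected, $A$ lifts to a map $\tau:G\to\mathrm{Pin}(\mathfrak g)$, unique up to sign. Thus
$$(A_gx)\,\tau_g=(-1)^{|\tau_g|}\tau_g\,x\qquad(x\in\mathfrak g).$$
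By uniqueness of lifts, $\tau_{h\cdot g}=\mathrm{Ad}_h(\tau_g)$. So $\psi=S(\tau)$ is an invariant form on $G$. The *Liouville form* and the *Duistermaat–Heckman measure* of a space are
$$\Lambda_M=(e^\omega\Phi^*\psi)_{\rm top},\qquad \mathrm{DH}_M=\Phi_*|\Lambda_M| .$$
Lemma 1 will show that $\Lambda_M$ vanishes nowhere, and we orient $M$ by it.

Likewise, choose a lift $k\in\mathrm{Pin}(\mathfrak t)$ of $\kappa|_{\mathfrak t}$, and put $\phi=S(k)$. This is a translation-invariant form on $T$. When $\kappa=\mathrm{id}$ we take $\tau_e=k=1$.

**The two sides.** Let $\lambda$ be a $\kappa$-fixed dominant weight, and $V_\lambda$ the corresponding irreducible representation. Let $\tilde\kappa$ be the unitary operator on $V_\lambda$ that fixes the highest weight vector and satisfies $\tilde\kappa g\tilde\kappa^{-1}=\kappa(g)$. The *twining character* is the invariant function $\tilde\chi_\lambda(g)=\mathrm{tr}_{V_\lambda}(g\tilde\kappa)$.

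Put $\xi=2\pi i(\lambda+\rho)$ and $d_\xi=d-\iota_\xi$. Since $\lambda+\rho$ is regular and $\kappa$-fixed, the field $\xi_G=(\mathrm{Ad}_g-1)\xi$ vanishes exactly on $T$. Hence $\Phi$ maps each component $Z$ of the zero set of $\xi_M$ into $T$.

The Berline–Vergne formula ([BV]; see [BGV, Theorem 7.13]) states that every complex form $\gamma$ on $M$ with $d_\xi\gamma=0$ satisfies
$$\int_M\gamma=\sum_Z\int_Z\frac{\gamma|_Z}{\mathrm{Eul}(\mathcal N_Z,\xi)}.\tag{3}$$
Here $\mathrm{Eul}(\mathcal N_Z,\cdot)$ is the equivariant Euler form of the normal bundle, and $Z$ and $\mathcal N_Z$ are oriented compatibly with $M$. Define
$$R_\lambda(M)=\sum_Z\int_Z\frac{(\Phi_Z)^{\lambda+\rho}\,e^{\omega_Z}\,\Phi_Z^*\phi}{\mathrm{Eul}(\mathcal N_Z,\xi)},$$
where $\omega_Z$ and $\Phi_Z$ are the pullbacks to $Z$.

> **Theorem.** There is a constant $\varepsilon$ with $\varepsilon^2=\det(\kappa|_{\mathfrak n_+})$ such that, for every space $M$ and every $\kappa$-fixed dominant weight $\lambda$,
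> $$\frac1{\dim V_\lambda}\int_G\tilde\chi_\lambda\,d\mathrm{DH}_M=\varepsilon\,R_\lambda(M).$$

Changing the sign of $\tau$ changes the sign of $\varepsilon$. So we may take $\varepsilon=1$ whenever the determinant is $1$, and §7 checks that the formula is then exactly that of [Z]. In the one remaining case of [Z], we show there that the factor $\varepsilon=\pm i$ cannot be omitted.

## 3. The fixed-point side is an integral against $\mathrm{DH}_M$

The first lemma says that, in top degree, every form on $G$ gives a multiple of $\Lambda_M$ by a factor that does not depend on $M$.

**Lemma 1.** *At any point of $\Phi^{-1}(g)$, and for all $a\in\mathrm{Cl}(\mathfrak g)$,*
$$\big(e^\omega\Phi^*S(a)\big)_{\rm top}=\mathrm{sc}(a\tau_g^{-1})\,\Lambda_M .$$
*Moreover $\Lambda_M$ vanishes nowhere.*

*Proof.* For $x\in\mathfrak g$, one checks on monomials that
$$S(xa)=\big(\tfrac12x\wedge{}+x\lrcorner\big)S(a),\qquad (-1)^{|a|}S(ax)=\big(\tfrac12x\wedge{}-x\lrcorner\big)S(a).$$
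Adding the first identity for $x=A_g\zeta$ to the second for $x=\zeta$ gives
$$(\iota_\zeta+\mu_\zeta\wedge)\,S(a)=S\big((A_g\zeta)a+(-1)^{|a|}a\zeta\big).$$
(Versions of this identity appear in [AMW2] and [ABM].)

Let $x_1,\dots,x_p$ be orthonormal, with $p\ge1$. Take $\zeta=A_g^{-1}x_1$ and $a=x_2\cdots x_p\tau_g$. Both terms inside the right side then equal $x_1\cdots x_p\tau_g$. By (2),
$$2\,e^\omega\Phi^*S(x_1\cdots x_p\tau_g)=\iota_\zeta\big(e^\omega\Phi^*S(a)\big),$$
and a contraction has no top-degree part. So the linear map $b\mapsto(e^\omega\Phi^*S(b\tau_g))_{\rm top}$ kills all non-constant monomials, and it sends $1$ to $\Lambda_M$. This proves the formula.

Since $d\Phi$ is injective on $\ker\omega$, some $\beta\in\wedge^{\dim\ker\omega}\mathfrak g$ pulls back to a volume element on $\ker\omega$. Then $(e^\omega\Phi^*\beta)_{\rm top}\neq0$, so the formula forces $\Lambda_M\ne0$. ∎

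Put $\eta_\xi=\eta-\mu_\xi$. By (1) and (2), $d_\xi\eta_\xi=0$ and $d_\xi\omega=\Phi^*\eta_\xi$. Let $j:T\to G$ be the inclusion.

The next lemma is an instance of the principle that equivariant cohomology localizes to the zero set, noted for this complex in [ABM] when $\kappa=\mathrm{id}$. The primitive $b$ in its proof is the one used in [M, §3.2].

**Lemma 2.** *There is a complex form $\alpha$ on $G$ with $(d_\xi+\eta_\xi\wedge)\alpha=0$ and $j^*\alpha=t^{\lambda+\rho}\phi$.*

*Proof.* We have $j^*\eta_\xi=-\langle\xi,\theta\rangle$ and $dt^{\lambda+\rho}=\langle\xi,\theta\rangle t^{\lambda+\rho}$. So $\alpha_0=t^{\lambda+\rho}\phi$ satisfies $(d+j^*\eta_\xi\wedge)\alpha_0=0$ on $T$.

Let $p:U\to T$ be a tubular neighbourhood, equivariant for ordinary conjugation by $T$ and hence for the flow of $\lambda+\rho$. Its radial homotopy operator $h$ satisfies $j^*h=0$ and anticommutes with $\iota_\xi$. Therefore $d_\xi h+hd_\xi=1-p^*j^*$. The even form $b=h\eta_\xi$ thus satisfies
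$$j^*b=0,\qquad d_\xi b=\eta_\xi-p^*j^*\eta_\xi .$$
It follows that $e^{-b}p^*\alpha_0$ solves the problem on $U$.

It remains to cut off, which we do in the usual way. Let $\beta=\langle\xi_G,\theta\rangle$. The form $d_\xi\beta$ is $d_\xi$-closed. It is invertible on $G\setminus T$, where its degree-zero part is nonzero. So $\sigma=\beta/d_\xi\beta$ satisfies $d_\xi\sigma=1$ there.

Choose $u\in C_c^\infty(U)$, invariant under conjugation by $T$ and equal to $1$ near $T$. Then $u+du\wedge\sigma$ is even, $d_\xi$-closed, compactly supported in $U$, and equal to $1$ near $T$. Take $\alpha=(u+du\wedge\sigma)\,e^{-b}p^*\alpha_0$. ∎

**Proposition 3.** *There is a smooth invariant function $F_\lambda$ on $G$ such that $R_\lambda(M)=\int_GF_\lambda\,d\mathrm{DH}_M$ for every space $M$.*

*Proof.* Take $\alpha$ from Lemma 2, and put $f(g)=\mathrm{sc}\big(S^{-1}(\alpha_g)\tau_g^{-1}\big)$. For any space $M$, the form $e^\omega\Phi^*\alpha$ is $d_\xi$-closed. By (3) and Lemma 1,
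$$R_\lambda(M)=\int_Me^\omega\Phi^*\alpha=\int_Gf\,d\mathrm{DH}_M .$$
Since $\mathrm{DH}_M$ is invariant, we may replace $f$ by its average $F_\lambda$ over the action. ∎

## 4. Conjugacy classes

To find $F_\lambda$, we compute $R_\lambda$ for generic conjugacy classes. For $t\in T$ put
$$D(t)=\det(1-A_t|_{\mathfrak n_-}).$$
This is $1$ plus a linear combination of characters of lower weight.

**The normal factor.** Orient $\mathfrak m$. For an oriented orthonormal basis $y_1,\dots,y_{2n}$, put $v=y_1\wedge\dots\wedge y_{2n}$. Then $v\wedge\phi=S(4^ny_1\cdots y_{2n}k)$. So at points over $t\in T$, Lemma 1 gives
$$\big(e^\omega\Phi^*(v\wedge\phi)\big)_{\rm top}=\delta(t)\,\Lambda_M,\qquad \delta(t):=4^n\,\mathrm{sc}(y_1\cdots y_{2n}\,k\tau_t^{-1}).\tag{4}$$

Let $e^{2is_1},\dots,e^{2is_n}$ be the eigenvalues of $A_t$ on $\mathfrak n_+$. The element $k\tau_t^{-1}$ lifts $\mathrm{id}_{\mathfrak t}\oplus A_t^{-1}|_{\mathfrak m}$. In a suitable basis it therefore equals $\pm\prod_l(\cos s_l\pm2\sin s_l\;y_{2l-1}y_{2l})$. As $(y_{2l-1}y_{2l})^2=-\frac14$, we get $\delta(t)=\pm\prod_l2\sin s_l$. Hence
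$$\delta(t)^2=\det(1-A_t|_{\mathfrak m})=|D(t)|^2=(-1)^n\det(\kappa|_{\mathfrak n_+})\,\big(t^\rho D(t)\big)^2 .$$
Both $\delta$ and $t^\rho D$ are real-analytic on the connected manifold $T$. So there is a constant $c_\kappa$ with
$$\delta=c_\kappa\,t^\rho D,\qquad c_\kappa^2=(-1)^n\det(\kappa|_{\mathfrak n_+}).\tag{5}$$

**Generic classes.** Put
$$T'=\{t\in T:D(t)\ne0\},\qquad G'=G\cdot T',\qquad N=\{w\in N_G(T):w\kappa(w)^{-1}\in T\}.$$
The group $N$ acts on $T$ by affine maps and preserves $\delta^2$.

If $t\in T'$ and $g\cdot t\in T$, then $g\in N$. Indeed, the fixed space of $A_t$ is $\mathfrak t^\kappa$, and that of $A_{g\cdot t}=\mathrm{Ad}_gA_t\mathrm{Ad}_g^{-1}$ contains $\mathfrak t^\kappa$. So $\mathrm{Ad}_g$ preserves $\mathfrak t^\kappa$. Since $\rho\in\mathfrak t^\kappa$, the centralizer of $\mathfrak t^\kappa$ is $T$, so $g$ normalizes $T$. Finally $g\kappa(g)^{-1}=(gtg^{-1})^{-1}(g\cdot t)\in T$.

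The action map $G\times_NT'\to G$ is thus injective. Its differential at $[e,t]$ is $(1-A_t)|_{\mathfrak m}\oplus\mathrm{id}_{\mathfrak t}$, which has determinant $\delta(t)^2\neq0$. So $G'$ is open, and there is an equivariant fibration $q:G'\to G/N$ with fibre $T'$ such that
$$|v|=\delta^2\,q^*d\mathrm{vol}_{G/N}\quad\text{along }T'.\tag{6}$$

**Weyl's character formula** (proved in §6). *The set $G'$ is dense in $G$, and*
$$\tilde\chi_\lambda(t)=\sum_{w\in N/T}\frac{(w\cdot t)^\lambda}{D(w\cdot t)}\qquad(t\in T').\tag{7}$$

The summands are well defined because $t^\lambda$ and $D$ are invariant under the twisted action of $T$.

**Lemma 4.** *There is a constant $K_\lambda$, independent of $\kappa$, such that for every $a\in T'$ the class $C=G\cdot a$ satisfies*
$$\tilde\chi_\lambda(a)\int_C\Lambda_C=c_\kappa K_\lambda\,R_\lambda(C).$$

*Proof.* The zero set of $\xi_C$ is $Y=C\cap T=N\cdot a$, which is a fibre of $q:C\to G/N$. For $t\in Y$ we have $T_tC=(A_t-1)\mathfrak g=T_tY\oplus\mathfrak m$. So the normal bundle of $Y$ is $Y\times\mathfrak m$, with $\xi$ acting through the adjoint representation. Its Euler form is the nonzero constant $E=\mathrm{Eul}(\mathfrak m,\xi)$, which does not involve $\kappa$.

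Along $Y$ write $\Lambda_C=\nu\wedge v$. Then $\nu$ is a positively oriented volume form on $Y$, and (4) says that $(e^{\omega_Y}\phi|_Y)_{\rm top}=\delta\nu$. By (5),
$$R_\lambda(C)=\frac1E\int_Yt^{\lambda+\rho}\,\delta\nu=\frac1{c_\kappa E}\int_Y\frac{t^\lambda}{D(t)}\;\delta^2\nu .$$

By (6), $\delta^2\nu$ is the fibre measure of the invariant measure $|\Lambda_C|$ over $G/N$. It is therefore $N$-invariant, with total mass $\int_C\Lambda_C/\mathrm{vol}(G/N)$. Since $Y$ is a single $N$-orbit, (7) shows that the mean of $t^\lambda/D$ for this measure is $\tilde\chi_\lambda(a)/|N/T|$. As $|N/T|\,\mathrm{vol}(G/N)=\mathrm{vol}(G/T)$, the lemma holds with $K_\lambda=E\,\mathrm{vol}(G/T)$. ∎

## 5. Proof of the theorem

For $C=G\cdot a$, Proposition 3 reads $R_\lambda(C)=F_\lambda(a)\int_C\Lambda_C$. Comparing with Lemma 4 gives $\tilde\chi_\lambda=c_\kappa K_\lambda F_\lambda$ on $G'$, and hence on $G$ by density. By Proposition 3 again, every space $M$ satisfies
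$$\int_G\tilde\chi_\lambda\,d\mathrm{DH}_M=c_\kappa K_\lambda\,R_\lambda(M).\tag{8}$$

To find $K_\lambda$, apply (8) to the same $\lambda$, the identity automorphism, and the one-point class $M=\{e\}$. Here $\mathrm{DH}_M$ is the unit mass at $e$ and $R_\lambda(M)=1$. So $\dim V_\lambda=c_{\rm id}K_\lambda$.

Dividing (8) by this identity gives the theorem, with $\varepsilon=c_\kappa/c_{\rm id}$. By (5), $\varepsilon^2=\det(\kappa|_{\mathfrak n_+})$. ∎

## 6. Proof of Weyl's formula

Formula (7) is classical; see [J], [FSS], [W]. Weyl's orthogonality argument proves it as follows.

By (6), invariant functions $f$ satisfy
$$\int_{G'}f\,dg=\frac1{|N/T|}\int_Tf\,|D|^2\,dt,$$
with both Haar measures normalized. Let $H$ be the invariant function that equals the right side of (7) on $T'$ and vanishes off $G'$.

Since $\delta$ is analytic and $\delta^2$ is $N$-invariant, $\delta(w\cdot t)=\pm\delta(t)$ with a sign independent of $t$. By (5),
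$$t^\rho D(t)H(t)=\sum_{w\in N/T}\pm(w\cdot t)^{\lambda+\rho}.$$
In particular $DH$ is bounded, so $H\in L^2(G)$. The term indexed by $w$ is a multiple of $t^{w^{-1}(\lambda+\rho)}$, and $\lambda+\rho$ is regular. So the coefficient of $t^\lambda$ in $DH$ is $1$. The same holds for $D\tilde\chi_\lambda$, because $\tilde\chi_\lambda(t)$ is $t^\lambda$ plus terms of lower weight.

For invariant $f\in L^2(G)$, unfolding the sum over $N/T$ gives
$$\int_Gf\,\overline H\,dg=\int_TD(t)f(t)\,t^{-\lambda}\,dt .$$
Hence $(H,H)=(\tilde\chi_\lambda,H)=1$. Schur orthogonality gives $(\tilde\chi_\lambda,\tilde\chi_\lambda)=\mathrm{tr}(\tilde\kappa\tilde\kappa^*)/\dim V_\lambda=1$. Therefore $\|H-\tilde\chi_\lambda\|^2=0$, and (7) follows by continuity on $G'$.

For $\lambda=0$ we get $H=1$ almost everywhere. So $G'$ has full measure and is dense. ∎

## 7. Comparison with the statement in [Z]

This section only matches conventions, and is not used in the proof. Let $G$ be simple and $\kappa$ a diagram automorphism. Compactness of $M$ is implicit in [Z].

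**The measure.** Our $\psi$ is the form of [AMW2, §3.1] on the component $G\kappa$ of $G\rtimes\langle\kappa\rangle$. In [ABM] and [Z] it is obtained by multiplying $\tau_g$ by the Clifford volume element and applying the inverse Hodge star. On monomials of a fixed parity this operation is $S$, up to one overall sign. So the measures agree.

**The form $\phi_\kappa$.** Let $T_\kappa=\{t\kappa(t)^{-1}:t\in T\}$, and let $x_1,\dots,x_d$ be an oriented orthonormal basis of its Lie algebra.

- If $\kappa$ has order 2, it acts on this Lie algebra by $-1$. We may take $k=2^{d/2}x_1\cdots x_d$, which gives
$$\phi=2^{-d/2}\,d\mathrm{vol}_{T_\kappa}.$$
- If $\kappa$ has order 3, then $d=2$ and $\kappa$ acts by a rotation of order 3. For a suitable orientation we may take $k=\frac12+\sqrt3\,x_1x_2$, which gives
$$\phi=\tfrac12\exp\big(\tfrac{\sqrt3}2\,d\mathrm{vol}_{T_\kappa}\big).$$

The form $\phi_\kappa$ of [Z] is this expression times $e^\varpi$. The 2-form $\varpi$ is built from root components of the Maurer–Cartan form, so it pulls back to zero on $T$. Hence $\Phi_Z^*\phi_\kappa=\Phi_Z^*\phi$, and $R_\lambda(M)$ is the right side of [Z, Theorem 2.9].

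**The constant $\varepsilon$.** In a Chevalley basis, $\kappa|_{\mathfrak n_+}$ is a real matrix, so its determinant is $1$ when $\kappa$ has order 3. For order 2 the determinant is $(-1)^p$, where $p=\frac12(\dim\mathfrak g-\dim\mathfrak g^\kappa-d)$:

| type | $A_{2r-1}$ | $A_{2r}$ | $E_6$ | $D_r$ |
|---|---|---|---|---|
| $p$ | $r^2-r$ | $r^2+r$ | $12$ | $r-1$ |

So we may take $\varepsilon=1$, and obtain the formula as printed in [Z], in every case except the involutions of $D_r$ with $r$ even. There $\varepsilon=\pm i$.

An example shows independently that this factor is necessary. Take $G=\mathrm{Spin}(2r)$, $\lambda=0$, and $M=G\cdot e=G/G^\kappa=S^{2r-1}$. The vector field of $\rho=(r-1,\dots,1,0)$ vanishes on the single circle $T_\kappa$, where $t^\rho=1$. So the numerator in $R_0(M)$ is real. The Euler form is a real multiple of a product of $r-1$ real weights evaluated at the imaginary vector $\xi$. For even $r$, $R_0(M)$ is therefore purely imaginary for every choice of orientations, whereas the left side is the positive volume of $M$.
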